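\documentclass[11pt,oneside,article,a4paper]{memoir}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[T1]{fontenc}

\title{\scshape\textbf{The Exact Range of Speeds for Travelling Wave Solutions to the Maxwell-Pauli and Maxwell-Schr\"odinger Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstractrunin
\abslabeldelim{.}
\setsecheadstyle{\normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We determine the velocities at which a charged quantum particle and its self-generated electromagnetic field can move together as a travelling wave. For both the one-body Maxwell-Pauli system and the one-body Maxwell-Schr\"odinger system, and for every nonzero charge, a finite energy travelling wave with velocity $\bm v$ exists if and only if $0<|\bm v|<c$. At each such velocity there are infinitely many normalized waves with any prescribed half-integer angular momentum, and their energies converge from above to $\frac{m\bm v^2}{2}$. Petersen and Solovej obtained one wave per velocity, in the Pauli case only below a threshold that is smaller than $c$ and tends to zero for large charges.
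\end{abstract}

\chapter{Introduction}
A nonrelativistic spin-$\frac12$ particle with mass $m>0$ and charge $Q\neq0$ that moves in its own classical radiation field is described by a wave function $\psi_{\mathrm t}(t):\R^3\to\mathbb C^2$ and a vector potential $\bm A_{\mathrm t}(t):\R^3\to\R^3$. In Gaussian units and Coulomb gauge they obey
\begin{align}
\begin{split}\label{MSP}
\Bigl(\frac1{c^2}\partial_t^2-\Delta\Bigr)\bm A_{\mathrm t}&=\frac{4\pi}{c}P\bm J_j[\psi_{\mathrm t},\bm A_{\mathrm t}],\\
i\hbar\partial_t\psi_{\mathrm t}&=\Bigl(\frac1{2m}\nabla_{j,\bm A_{\mathrm t}}^2+\mathscr E_{\mathrm{EM}}\Bigr)\psi_{\mathrm t},\\
\dv\bm A_{\mathrm t}&=0.
\end{split}
\end{align}
Here $P$ is the Helmholtz projection onto divergence free fields, and $\mathscr E_{\mathrm{EM}}=\frac1{8\pi}\int(|\nabla\times\bm A_{\mathrm t}|^2+c^{-2}|\partial_t\bm A_{\mathrm t}|^2)$ is the field energy. The choice $j=\mathrm S$ gives the Maxwell-Schr\"odinger system. The choice $j=\mathrm P$ gives the Maxwell-Pauli system, in which the spin couples to the magnetic field. With $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ denoting the Pauli matrices, the operators and currents are
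\begin{align*}
\nabla_{\mathrm S,\bm A}&=i\hbar\nabla+\tfrac Qc\bm A,&\bm J_{\mathrm S}[\psi,\bm A]&=-\tfrac Qm\re\langle\psi,\nabla_{\mathrm S,\bm A}\psi\rangle,\\
\nabla_{\mathrm P,\bm A}&=\bm\sigma\cdot\nabla_{\mathrm S,\bm A},&\bm J_{\mathrm P}[\psi,\bm A]&=-\tfrac Qm\re\langle\psi,\bm\sigma\nabla_{\mathrm P,\bm A}\psi\rangle.
\end{align*}

This is the model of Petersen and Solovej \cite{PS}. As it describes a single particle, it contains no electrostatic self-repulsion. For the Maxwell-Schr\"odinger system with such a repulsion, Bejenaru and Tataru \cite{BT} prove global well-posedness in the energy space, and Coclite and Georgiev \cite{CG} construct standing waves in an attractive external potential. Kieffer \cite{Ki} obtains global weak solutions of the many-body Maxwell-Pauli equations, and Breteaux, Faupin and Payet \cite{BFP} study ground states in an external potential. Among results on related models we mention the axially symmetric vortices of Benci and Fortunato \cite{BF} for the weakly coupled Klein-Gordon-Maxwell system, and the travelling waves of Rademacher \cite{Ra} for the regularized Landau-Pekar equations.

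Our subject is the solutions of \eqref{MSP} of the form
\begin{align}\label{ansatz}
\psi_{\mathrm t}(t)(x)=\mathrm e^{-i\omega t}\psi(x-\bm vt),\qquad\bm A_{\mathrm t}(t)(x)=\bm A(x-\bm vt).
\end{align}
Let $D^1$ be the Hilbert space of $L^6$-functions on $\R^3$ with gradient in $L^2$, and let $K_S=3^{-1/2}(2/\pi)^{2/3}$ be the sharp constant in $\|f\|_{L^6}\le K_S\|\nabla f\|_{L^2}$. A pair $(\psi,\bm A)\in H^1\times D^1$ with $\psi\neq0$ is called a \emph{travelling wave with velocity $\bm v$} if \eqref{ansatz} solves \eqref{MSP} in the distribution sense for some $\omega\in\R$. We write
\[
\lambda=\|\psi\|_{L^2}^2,\qquad\alpha=\frac{\lambda Q^2}{\hbar c}.
\]
As in \cite{PS}, the energy of the wave is $E_j(\bm v,\psi,\bm A)=\frac1{2m}\|\nabla_{j,\bm A}\psi\|_{L^2}^2+\lambda\mathscr E_{\mathrm{EM}}$.

The main theorem of \cite{PS} provides, for each $\lambda>0$, a travelling wave when $j=\mathrm S$ and $0<|\bm v|<c$, and also when $j=\mathrm P$ and
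\begin{align}\label{oldrange}
0<\frac{|\bm v|}{c}<\sqrt{1+(8\pi K_S^3\alpha)^2}-8\pi K_S^3\alpha .
\end{align}
It is remarked there that relativity suggests nonexistence at high speeds, but this is not proven. We know of no later work on the remaining speeds.

To state our result, let $\bm v\ne\bm0$, and let $R_\vartheta$ be the rotation through the angle $\vartheta$ about $\bm e=\bm v/|\bm v|$. For $n\in\mathbb Z+\frac12$ we say that $(\psi,\bm A)$ has \emph{angular momentum $n$} if
\begin{align}\label{sym}
\psi(R_\vartheta x)=\mathrm e^{i\vartheta(n-\frac12\bm\sigma\cdot\bm e)}\psi(x),\qquad\bm A(R_\vartheta x)=R_\vartheta\bm A(x)\qquad\text{for all }\vartheta.
\end{align}
The first condition says that $\psi$ is an eigenfunction, with eigenvalue $n\hbar$, of the $\bm e$-component of the orbital plus spin angular momentum.

\begin{theorem}\label{main}
Let $j\in\{\mathrm S,\mathrm P\}$, $\lambda>0$ and $\bm v\in\R^3$. A travelling wave with velocity $\bm v$ and $\|\psi\|_{L^2}^2=\lambda$ exists if and only if $0<|\bm v|<c$. In that case there are, for every $n\in\mathbb Z+\frac12$, infinitely many such waves with angular momentum $n$ and pairwise different energies.
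\end{theorem}

\begin{remark}
There is no restriction on $\alpha$, and the nonexistence part assumes neither symmetry nor additional decay. Since their energies differ, the waves are not related by translations, rotations or changes of phase.
\end{remark}

The waves of \cite{PS} minimize the functional
\[
\mathscr E_j^{\bm v}(\psi,\bm A)=\frac{\|\nabla_{j,\bm A}\psi\|_{L^2}^2}{2m}+(\psi,i\hbar\bm v\cdot\nabla\psi)_{L^2}+\frac{\|\nabla\bm A\|_{L^2}^2-\|(\frac{\bm v}c\cdot\nabla)\bm A\|_{L^2}^2}{8\pi}
\]
on $\mathcal S_\lambda=\{(\psi,\bm A)\in H^1\times D^1\mid\|\psi\|_{L^2}^2=\lambda,\ \dv\bm A=0\}$. This method cannot cover all cases of Theorem \ref{main}, because $\mathscr E_{\mathrm P}^{\bm v}$ is unbounded from below when $\alpha|\bm v|/c>\frac{9\pi}2$ (Remark \ref{LY}). Within suitable symmetry classes, however, minimizers exist at all speeds below $c$.

\begin{theorem}\label{minimizers}
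Let $\lambda>0$ and $n\in\mathbb Z+\frac12$. Suppose that $j=\mathrm S$, or that $j=\mathrm P$ and
\begin{align}\label{mincond}
4\pi\alpha^2\min\{1,3|n|^{-1/3}\}\le1.
\end{align}
Then for every $\bm v$ with $0<|\bm v|<c$ the infimum of $\mathscr E_j^{\bm v}$ over the elements of $\mathcal S_\lambda$ with angular momentum $n$ is attained by a travelling wave.
\end{theorem}

For the electron, where $\alpha\approx\frac1{137}$, condition \eqref{mincond} holds for all $n$. For any $\alpha$ it holds for all but finitely many $n$. We do not claim that it is optimal. Concerning the energy, Theorem \ref{energy} shows that at every admissible velocity $\frac{m\bm v^2}2\lambda$ is exactly the infimum of the energies of the travelling waves.

We proceed as follows. In Section \ref{variational} we rescale the equations and add a harmonic trap. Section \ref{properties} contains conservation laws and decay estimates, from which nonexistence is deduced in Section \ref{nonexistence}. In Section \ref{bounded} we make the functional bounded from below by penalizing large fields. In Section \ref{minimax} we find critical values of the trapped and penalized functional just below zero. In Section \ref{existence} both modifications are removed. The key points there are that distant lumps of charge on the symmetry axis attract each other, so that they cannot be in equilibrium, and that a virial identity makes the penalty inactive at levels near zero. Section \ref{energysection} treats the energy and completes the proof of Theorem \ref{main}.

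\chapter{The Rescaled Variational Problem}\label{variational}
By rotational covariance we may take $\bm v=\beta ce_3$ with $\beta\ge0$. Set $\ell=\hbar/(mc)$ and
\[
\psi(x)=\sqrt\lambda\,\ell^{-3/2}\mathrm e^{i\beta x_3/\ell}u(x/\ell),\qquad\bm A(x)=\frac{mc^2}Qa(x/\ell).
\]
This substitution preserves \eqref{sym}. From now on $\|\cdot\|_p$ is the $L^p$-norm, and the subscript $\perp$ refers to the first two coordinates.

To treat both models at once, let $\tau_k=\sigma_k$ if $j=\mathrm P$. If $j=\mathrm S$, let $\tau_k:\mathbb C^2\to(\mathbb C^2)^3$ be the inclusion as the $k$th component. In both cases $\tau_k^*\tau_l+\tau_l^*\tau_k=2\delta_{kl}$. Define
\[
\D_a=\sum_{k=1}^3\tau_k(-i\partial_k-a_k),\quad\rho=|u|^2,\quad q_k=\re\langle\tau_ku,\D_au\rangle,\quad J=q+\beta\rho e_3 .
\]
Then $|(\tau\cdot b)u|=|b||u|$ for $b\in\R^3$, and $\|\D_0u\|_2=\|\nabla u\|_2$. For $(u,a)\in H^1\times D^1$ we have $q,J\in L^1\cap L^{3/2}$.

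The substitution turns $\nabla_{j,\bm A}$ into $-mc(\D_a+\beta\tau_3)$ and $\bm J_j$ into $Qc\lambda\ell^{-3}J$. With $L_\beta=-\Delta+\beta^2\partial_3^2$, the travelling wave equations therefore become the case $\eps=0$, $g=g_0:=4\pi\alpha$ of
\begin{align}
\tfrac12\D_a^*\D_au+Vu&=0,\qquad V=\mu-\beta a_3+\eps|x|^2,\label{Sch}\\
L_\beta a&=gPJ.\label{Max}
\end{align}
The real number $\mu=(\mathscr E_{\mathrm{EM}}-\hbar\omega)/(mc^2)-\beta^2/2$ replaces $\omega$. We need this system for all $\eps\ge0$ and $g>0$. By a \emph{solution} we always mean a distributional solution $(u,a,\mu)\in H^1\times D^1\times\R$ with $\|u\|_2=1$, $\dv a=0$ and $\eps|x|u\in L^2$.

Introduce the quantities
\begin{align*}
T&=\tfrac12\|\D_au\|_2^2,&W&=\beta\int a_3\rho,\\
U&=\eps\int|x|^2\rho,&M&=\tfrac12\bigl(\|\nabla a\|_2^2-\beta^2\|\partial_3a\|_2^2\bigr).
\end{align*}
In these terms $\mathscr E_j^{\bm v}=\lambda mc^2(T-W+M/g_0)-\frac{m\bm v^2}2\lambda$. For $\beta<1$, $\sqrt M$ is an equivalent norm on $D^1$. Let $H^1_n$ be the space of $u\in H^1$ satisfying the first condition in \eqref{sym}, and let $Y$ be the space of divergence free $a\in D^1$ satisfying the second.

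Two elementary facts will be used repeatedly. First, if $\|u\|_2=1$, then $\|au\|_2\le\|a\|_6\|u\|_3\le C\|\nabla a\|_2\|\nabla u\|_2^{1/2}$ and $\|\nabla u\|_2\le\sqrt{2T}+\|au\|_2$. For $\beta<1$ this gives
\begin{align}\label{basic}
\|\nabla u\|_2\le C(T^{1/2}+M),\qquad|W|\le\|au\|_2\le C(T^{1/4}M^{1/2}+M),
\end{align}
with $C$ depending only on $\beta$. Secondly,
\begin{align}\label{product}
u_\nu\to u\text{ in }L^3\ \text{ and }\ a_\nu\rightharpoonup a\text{ in }D^1\quad\Longrightarrow\quad a_\nu u_\nu\to au\text{ in }L^2.
\end{align}
Indeed, $(a_\nu)$ is bounded in $L^6$ and converges in $L^2_{\mathrm{loc}}$, and $u$ can be approximated in $L^3$ by test functions.

Constants denoted by $C$ never depend on $\eps$. The Sobolev, Hardy-Littlewood-Sobolev and diamagnetic inequalities can be found in \cite{LL}.

\chapter{Properties of Solutions}\label{properties}
We begin with the conservation of charge and momentum, and with the resulting identities of Pohozaev type. Define the integrable functions
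\[
\mathcal L=\tfrac12|\D_au|^2+V\rho,\qquad\Theta_{kl}=\re\langle\D_au,-i\tau_k\partial_lu\rangle-\delta_{kl}\mathcal L .
\]

\begin{lemma}\label{identities}
Let $\beta\ge0$, $g>0$ and $\eps\ge0$. Every solution satisfies $\dv q=0$, $\int q=0$ and
\begin{align}\label{momentum}
\sum_k\partial_k\Theta_{kl}=J\cdot\partial_la-2\eps x_l\rho
\end{align}
in the distribution sense. Moreover,
\begin{align}
\mu&=W-T-U,\label{id1}\\
M/g&=2T-2U+\textstyle\int q\cdot a,\label{id2}\\
W&=2T-2U+M/g.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
By density, \eqref{Sch} may be tested against any $\phi\in H^1$ with $\eps|x|\phi\in L^2$. The choice $\phi=u$ gives $\int\mathcal L=0$, which is \eqref{id1}. The choice $\phi=ifu$ with a real $f\in C_0^\infty$ gives, on taking real parts, $\int q\cdot\nabla f=0$. Fix a cut-off function $\zeta\in C_0^\infty$ that equals $1$ near the origin. Taking $f=x_l\zeta(x/R)$ and letting $R\to\infty$ yields $\int q_l=0$.

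Next we need some local regularity. Equation \eqref{Sch} reads
\[
\Delta u=2ia\cdot\nabla u+|a|^2u-1_{\{\mathrm P\}}(j)\,\bm\sigma\cdot(\nabla\times a)u+2Vu .
\]
The right hand side is in $L^{3/2}_{\mathrm{loc}}$, so $u\in W^{2,3/2}_{\mathrm{loc}}$. Hence $\nabla u\in L^3_{\mathrm{loc}}$, and $u\in L^p_{\mathrm{loc}}$ for all $p<\infty$. The right hand side is then in $L^{7/4}_{\mathrm{loc}}$, so $u$ is locally bounded. A third application of the equation gives $u\in H^2_{\mathrm{loc}}$.

Thus $\Psi=\D_au\in H^1_{\mathrm{loc}}$ and $J\in L^2_{\mathrm{loc}}$, and the product rule gives
\begin{align*}
\partial_l\mathcal L&=\re\langle\Psi,\D_a\partial_lu\rangle+2V\re\langle u,\partial_lu\rangle-J\cdot\partial_la+2\eps x_l\rho,\\
\sum_k\partial_k\re\langle\Psi,-i\tau_k\partial_lu\rangle&=\re\langle\Psi,\D_a\partial_lu\rangle-\re\langle\D_a^*\Psi,\partial_lu\rangle .
\end{align*}
Since $\D_a^*\Psi=-2Vu$, subtraction proves \eqref{momentum}.

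Now put $(c_1,c_2,c_3)=(1,1,1-\beta^2)$ and
\[
S_{kl}=c_k\partial_ka\cdot\partial_la-\tfrac12\delta_{kl}\sum_rc_r|\partial_ra|^2 .
\]
For smooth fields we have $\sum_k\partial_kS_{kl}=-L_\beta a\cdot\partial_la$. By mollification this holds whenever $a\in H^1_{\mathrm{loc}}$ and $L_\beta a\in L^2_{\mathrm{loc}}$, whether or not $L_\beta$ is elliptic. Because $\dv q=0$, we have $PJ=J+\nabla p$ with $p=\beta\partial_3(-\Delta)^{-1}\rho$. Here $p\in H^1$, since $\rho\in L^{6/5}\cap L^2$. So the formula applies to our solution. Using $\dv a=0$, we find that the integrable tensor $\Xi_{kl}=\Theta_{kl}+g^{-1}S_{kl}+p\,\partial_la_k$ satisfies
\[
\sum_k\partial_k\Xi_{kl}=-2\eps x_l\rho .
\]
Test this against $x_l\zeta(x/R)$, sum over $l$ and let $R\to\infty$. The result is
\[
2U=\int\sum_k\Xi_{kk}=2T+\int q\cdot a-3\int\mathcal L-\frac Mg,
\]
which is \eqref{id2}. Finally, pairing \eqref{Max}, an identity in $L^{6/5}$, with $a=Pa\in L^6$ gives $2M/g=\int q\cdot a+W$. Together with \eqref{id2} this proves \eqref{id3}.
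\end{proof}

The next lemma uses the method of Agmon \cite{Ag}. It says that the wave function decays exponentially away from the places where the field is strong.

\begin{lemma}\label{decay}
For every $\Lambda\ge1$ there are $\eta,\kappa,C>0$ with the following property. Let $0\le\beta\le1$, $g>0$ and $\eps\ge0$, and consider a solution with
\begin{align}\label{Lambda}
\|u\|_{H^1}+\|\nabla a\|_2\le\Lambda,\qquad\mu\ge1/\Lambda .
\end{align}
Put $w=|a|+|\nabla a|$. Then the set $Z=\{y\in\R^3\mid\|w\|_{L^2(\B(y,1))}\ge\eta\}$ is nonempty and bounded, and $d=\dist(\cdot,Z)$ satisfies
\begin{align}\label{agmon}
\|\mathrm e^{2\kappa d}J\|_{3/2}+\int\mathrm e^{2\kappa d}\bigl(\rho+|q|+|\Theta|\bigr)\le C .
\end{align}
\end{lemma}

\begin{proof}
The set $Z$ is bounded because $a\in L^6$ and $\nabla a\in L^2$. Let $\kappa=\Lambda^{-1/2}$, and let $f\ge0$ be a bounded Lipschitz function with $|\nabla f|\le\kappa$ and $f=0$ on $Z$. Put $\phi=\mathrm e^fu$. Testing \eqref{Sch} against $\mathrm e^{2f}u$ gives
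\[
\tfrac12\|\D_a\phi\|_2^2+\int\bigl(V-\tfrac12|\nabla f|^2\bigr)|\phi|^2=0 .
\]
With $\Pi=-i\nabla-a$ we have $\|\D_a\phi\|_2^2\ge\|\Pi\phi\|_2^2-\int|\nabla\times a||\phi|^2$ in both models. Hence
\begin{align}\label{ag1}
\tfrac12\|\Pi\phi\|_2^2+\tfrac1{2\Lambda}\|\phi\|_2^2+\eps\||x|\phi\|_2^2\le\int w|\phi|^2=\frac3{4\pi}\int_{\R^3}\int_{\B(y,1)}w|\phi|^2\dd x\dd y .
\end{align}
For $y\notin Z$ the inner integral is at most
\[
\eta\|\phi\|_{L^4(\B(y,1))}^2\le C\eta\int_{\B(y,1)}\bigl(|\Pi\phi|^2+|\phi|^2\bigr),
\]
by the Sobolev and diamagnetic inequalities. We fix $\eta$ so small that these $y$ contribute at most half of the left hand side of \eqref{ag1}. If $Z$ were empty, the choice $f=0$ would now give $u=0$. So $Z$ is nonempty.

For $y\in Z$ we have $f\le\kappa$ on $\B(y,1)$, so these $y$ contribute at most $\mathrm e^{2\kappa}\int w\rho\le C$. The left hand side of \eqref{ag1} is therefore bounded by $C$. The diamagnetic inequality then bounds $\|\phi\|_3$ and $\|\phi\|_6$, and hence also $\|a\phi\|_2$ and $\|\nabla\phi\|_2$. Taking $f=\min\{\kappa d,N\}$ and letting $N\to\infty$ we get
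\[
\|\mathrm e^{\kappa d}u\|_6^2+\int\mathrm e^{2\kappa d}\Bigl(|\nabla u|^2+\bigl(1+|a|^2+\eps|x|^2\bigr)\rho\Bigr)\le C .
\]
Since $\mu\le W\le C$ by \eqref{id1}, H\"older's inequality gives \eqref{agmon}.
\end{proof}

\chapter{Nonexistence of Travelling Waves}\label{nonexistence}
Above the speed of light the symbol of $L_\beta$ vanishes on a cone, and finite energy forces the source to vanish there too. Gravejat \cite{Gr} used an argument of this type for the Gross-Pitaevskii equation. At the speed of light the cone collapses to a line, and we need the decay from Lemma \ref{decay} in order to go one order further.

\begin{proposition}\label{none}
If $\eps=0$, $g>0$ and either $\beta=0$ or $\beta\ge1$, then there is no solution.
\end{proposition}

\begin{proof}
Suppose that a solution exists. For $\beta\le1$ the numbers $T$ and $M$ are nonnegative, and they do not both vanish. Indeed, $M=0$ implies $\nabla_\perp a=0$, hence $a=0$, and then $T=\frac12\|\nabla u\|_2^2>0$. If $\beta=0$, then \eqref{id3} says $2T+M/g=0$, which is a contradiction.

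Let $\beta\ge1$. The function $\hat J(\xi)=\int\mathrm e^{-i\xi\cdot x}J\dd x$ is continuous, and $\hat J(0)=\beta e_3$ by Lemma \ref{identities}. For $\xi\ne0$ put
\[
F(\xi)=\hat J(\xi)-\frac{\xi\cdot\hat J(\xi)}{|\xi|^2}\,\xi .
\]
Since $\nabla a\in L^2$, equation \eqref{Max} shows that
\begin{align}\label{L2loc}
\frac{F(\xi)}{|\xi|^2-\beta^2\xi_3^2}\in L^2_{\mathrm{loc}}(\R^3\setminus\{0\}).
\end{align}

If $\beta>1$, the reciprocal of the denominator is not square integrable near any nonzero point of the cone $|\xi|=\beta|\xi_3|$. So $F$ vanishes at these points. Choose a unit vector $\xi^0$ with $\xi^0_3=1/\beta$. Then $0=\lim_{t\to0^+}F(t\xi^0)=\beta e_3-\xi^0$, which is impossible because $|\xi^0|=1<\beta$.

If $\beta=1$, then \eqref{id1} and \eqref{id3} give $\mu=T+M/g>0$. By Lemma \ref{decay}, $J$ has moments of all orders, so $\hat J$ is smooth on $\R^3$. The denominator in \eqref{L2loc} is now $|\xi_\perp|^2$, so $F(te_3)=0$ for all $t\neq0$.

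We claim that also $\partial_1F(te_3)=0$ for $t\ne0$. Otherwise Taylor's formula would give a $\delta>0$ such that $|F(\xi)|\ge\delta|\xi_\perp|$ for all $\xi$ near $te_3$ in the wedge $|\xi_2|\le\delta|\xi_1|$. This contradicts \eqref{L2loc}, as $|\xi_\perp|^{-2}$ is not integrable there. Computing the first component of $\partial_1F(te_3)$ we conclude that
\[
\partial_1\hat J_1(te_3)-\frac{\hat J_3(te_3)}t=0\qquad\text{for all }t\ne0 .
\]
Multiplying by $t$ and letting $t\to0$ gives $\hat J_3(0)=0$. But $\hat J_3(0)=1$.
\end{proof}

\chapter{Lower Bounds and Penalization}\label{bounded}
From now on we fix $j$, $\beta\in(0,1)$, $g_0=4\pi\alpha$ and $n\in\mathbb Z+\frac12$, and constants may depend on these. We consider the functional
\[
\mathscr F^\eps(u,a)=T-W+U+\frac{h(M)}{g_0}
\]
in two situations:
\begin{enumerate}
\item[(A)] $h(M)=M+(M-1)_+^2$, with no assumption on the parameters;
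\item[(B)] $h(M)=M$, under the hypothesis of Theorem \ref{minimizers}.
\end{enumerate}
Situation (A) leads to Theorem \ref{main}, and situation (B) to Theorem \ref{minimizers}.

\begin{proposition}\label{coercive}
In both situations there is a $C>0$ such that
\[
\mathscr F^\eps(u,a)\ge C^{-1}(T+M)+U-C
\]
for all $\eps\ge0$ and all $(u,a)\in H^1_n\times Y$ with $\|u\|_2=1$. By \eqref{basic}, an upper bound on $\mathscr F^\eps$ thus gives a bound in $H^1\times D^1$ that is independent of $\eps$.
\end{proposition}

\begin{proof}
In situation (A), \eqref{basic} gives $W\le\frac12T+C(1+M)$, and $h$ grows quadratically. In situation (B) with $j=\mathrm S$, the diamagnetic inequality gives $\|u\|_3\le CT^{1/4}$. Hence $W\le CT^{1/4}M^{1/2}$, and Young's inequality applies.

It remains to consider (B) with $j=\mathrm P$. We estimate $W$ using only $b=\|\nabla_\perp a\|_2$, which satisfies $b^2\le2M$ for every $\beta<1$. Since $\partial_3a_3=-\nabla_\perp\cdot a_\perp$, Plancherel's theorem gives $\|\nabla a_3\|_2\le b$. With $r=|x_\perp|$, axial symmetry gives $|\nabla_\perp a_\perp|^2=|\partial_ra_\perp|^2+r^{-2}|a_\perp|^2$. For axially symmetric test fields it follows that
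\[
\sup_{x_\perp}|a_\perp|^2\le2\int_0^\infty|a_\perp||\partial_ra_\perp|\dd r\le\frac1{2\pi}\int_{\R^2}|\nabla_\perp a_\perp|^2\dd x_\perp .
\]
Also $\sup_{x_3}\int\rho\dd x_\perp\le\|\partial_3u\|_2$. Therefore $\|a_\perp u\|_2^2\le\frac1{2\pi}b^2\|\nabla u\|_2$, and by density this holds for all $a\in Y$. Moreover $\|a_3u\|_2^2\le K_S^3b^2\|\nabla u\|_2$, and $\frac1{2\pi}+K_S^3<\frac14$. Hence $\|\nabla u\|_2\le\sqrt{2T}+\frac b2\|\nabla u\|_2^{1/2}$, which implies
\begin{align}\label{gradu}
\|\nabla u\|_2^{1/2}\le(2T)^{1/4}+\tfrac b2 .
\end{align}

Next we show that, with $\gamma_n=\min\{1,3|n|^{-1/3}\}$,
\begin{align}\label{coulomb}
\int\frac{\rho(x)}{|x-y|}\dd x\le\gamma_n\|\nabla u\|_2\qquad\text{for all }y\in\R^3.
\end{align}
With the constant $1$, this follows by integrating $\dv\frac{x-y}{|x-y|}=\frac2{|x-y|}$ against $\rho$. So let $|n|\ge\frac32$ and $\theta=|n|^{-2/3}$. The components of $u$ have orbital angular momenta $n\mp\frac12$, so $\|u/r\|_2\le\frac3{2|n|}\|\nabla u\|_2$. The region $|x-y|\ge\theta r$ thus contributes at most $\frac32|n|^{-1/3}\|\nabla u\|_2$. Its complement lies in a wedge about the axis with opening angle $2\arcsin\theta\le\pi\theta$, on which $\rho$ has integral at most $\theta/2$. By Hardy's inequality $\|u/|\cdot-y|\|_2\le2\|\nabla u\|_2$, the complement contributes at most $\sqrt2|n|^{-1/3}\|\nabla u\|_2$. This proves \eqref{coulomb}.

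Combining \eqref{gradu} and \eqref{coulomb} we obtain
\[
W\le\beta\|\nabla a_3\|_2\Bigl(\iint\frac{\rho(x)\rho(y)}{4\pi|x-y|}\dd x\dd y\Bigr)^{1/2}\le\beta\sqrt{\frac{\gamma_n}{4\pi}}\Bigl((2M)^{1/2}(2T)^{1/4}+M\Bigr).
\]
By \eqref{mincond} the prefactor is at most $\beta/g_0<1/g_0$, and Young's inequality finishes the proof.
\end{proof}

\begin{remark}\label{LY}
The penalty in (A) cannot be omitted. The reason is the zero mode mechanism of Fr\"ohlich, Lieb and Loss \cite{FLL}. Let $j=\mathrm P$ and $f=(1+|x|^2)^{-2}$. After a gauge transformation, the example of Loss and Yau \cite{LY} is a pair $(u,a)\in H^1_{1/2}\times Y$ with
\[
\D_au=0,\qquad\rho=\pi^{-2}f,\qquad a=6P(fe_3)+6f\,e_3\times x,\qquad|\nabla\times a|=12f .
\]
Since $\|f\|_2^2=\pi^2/8$ and $\|P(fe_3)\|_2^2=\frac23\|f\|_2^2$, we get $W=\beta/2$ and $M\le9\pi^2$. On the pair $(s^{3/2}u(sx),sa(sx))$ the quantity $T-W+M/g_0$ is thus at most $s\bigl(\frac{9\pi}{4\alpha}-\frac\beta2\bigr)$. This tends to $-\infty$ as $s\to\infty$ if $\alpha\beta>\frac{9\pi}2$.
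\end{remark}

\chapter{Properties of the Minimax Values}\label{minimax}
We now apply Lusternik-Schnirelmann theory, as Lions \cite{Li} did for radial solutions of the Choquard equation. Axial symmetry gives no compactness along the axis, so we work with $\eps>0$. The Hilbert space $\Sigma_n=\{u\in H^1_n\mid|x|u\in L^2\}$ is compactly embedded in $L^2\cap L^3$. Put
\[
\mathcal N=\{u\in\Sigma_n\mid\|u\|_2=1\},\qquad\Phi^\eps(u)=\inf_{a\in Y}\mathscr F^\eps(u,a).
\]
The \emph{genus} of a nonempty compact set $K=-K\subset\mathcal N$ is the least $k$ for which there is an odd continuous map $K\to\R^k\setminus\{0\}$. By the Borsuk-Ulam theorem, the intersection of $\mathcal N$ with a real $k$-dimensional subspace has genus $k$. For $k\in\mathbb N$ define
\[
I_k^\eps=\inf\Bigl\{\max_K\Phi^\eps\Bigm|K=-K\subset\mathcal N\text{ is compact and has genus at least }k\Bigr\}.
\]
In particular $I_1^\eps=\inf_{\mathcal N}\Phi^\eps$.

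We use the Lusternik-Schnirelmann theorem in the following form, see \cite{Sz}. \emph{Consider an even $C^1$-function on a closed symmetric $C^1$-submanifold of a real Banach space that does not contain $0$. If the function is bounded from below and satisfies the Palais-Smale condition, then every finite minimax value defined as above is a critical value.}

\begin{lemma}\label{critical}
For every $\eps>0$ and $k\in\mathbb N$ there are $(u,a)\in\mathcal N\times Y$ and $\mu\in\R$ such that $\mathscr F^\eps(u,a)=I_k^\eps$ and $(u,a,\mu)$ is a solution with $g=g_0/h'(M)$.
\end{lemma}

\begin{proof}
The functional $\mathscr F=\mathscr F^\eps$ is $C^1$ on $\Sigma_n\times Y$. For fixed $u$ it is the sum of $M/g_0$ and a continuous convex function of $a$, so it has a unique minimizer $a(u)\in Y$. Strong convexity gives
\[
\|a(u')-a(u)\|_Y\le C\|\partial_a\mathscr F(u',a(u))\|_{Y^*},
\]
and the right hand side tends to $0$ as $u'\to u$. From the inequalities
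\[
\mathscr F(u',a(u'))-\mathscr F(u,a(u'))\le\Phi^\eps(u')-\Phi^\eps(u)\le\mathscr F(u',a(u))-\mathscr F(u,a(u))
\]
we now see that $\Phi^\eps$ is $C^1$, with derivative $\partial_u\mathscr F(u,a(u))$. It is even, and it is bounded from below on $\mathcal N$ by Proposition \ref{coercive}.

Let $(u_\nu)$ be a Palais-Smale sequence on $\mathcal N$, and put $a_\nu=a(u_\nu)$. This means that $\Phi^\eps(u_\nu)$ is bounded and that, for some real numbers $\mu_\nu$,
\begin{align}\label{PSseq}
\re(\D_{a_\nu}u_\nu,\D_{a_\nu}\phi)_{L^2}+2\re\int(\mu_\nu-\beta a_{\nu,3}+\eps|x|^2)\langle u_\nu,\phi\rangle=o(1)\|\phi\|_{\Sigma_n}
\end{align}
uniformly in $\phi\in\Sigma_n$. By Proposition \ref{coercive}, $(u_\nu,a_\nu)$ is bounded in $\Sigma_n\times Y$. Taking $\phi=u_\nu$ shows that $\mu_\nu$ is bounded too. Pass to a subsequence with weak limit $(u,a)$. Then $\phi_\nu=u_\nu-u$ tends to $0$ in $L^2\cap L^3$, and \eqref{product} gives
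\[
\D_{a_\nu}\phi_\nu=\D_0\phi_\nu+o(1),\qquad\D_{a_\nu}u_\nu=\D_0\phi_\nu+\D_au+o(1)\qquad\text{in }L^2 .
\]
Inserting $\phi=\phi_\nu$ in \eqref{PSseq} yields $\|\nabla\phi_\nu\|_2^2+2\eps\||x|\phi_\nu\|_2^2\to0$. So the Palais-Smale condition holds.

Consequently $I_k^\eps$ is the value of $\Phi^\eps$ at a critical point $u\in\mathcal N$. For some $\mu$, the pair $(u,a(u))$ is then a critical point of $\mathscr F+\mu\|u\|_2^2$ on $\Sigma_n\times Y$. This functional is also defined on pairs without symmetry, and it is invariant under the circle action whose fixed points are described by \eqref{sym}. Its derivative at a fixed point does not change when the direction is averaged over the circle. The derivative therefore vanishes in all directions $(\phi,Pb)$ with $\phi,b\in C_0^\infty$. This is the principle of symmetric criticality \cite{Pa}. The resulting equations are \eqref{Sch} and $g_0^{-1}h'(M)L_\beta a=PJ$.
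\end{proof}

The next lemma locates the minimax values uniformly in the strength of the trap.

\begin{lemma}\label{levels}
\emph{(i)} For every $k$ there is a $\delta_k>0$ such that $I_k^\eps\le-\delta_k$ for all sufficiently small $\eps>0$.

\emph{(ii)} For every $\delta>0$ there is a $k$ such that $I_k^\eps\ge-\delta$ for all $\eps>0$.
\end{lemma}

\begin{proof}
(i) We use dilations, as is done for the infimum in \cite{PS}. Choose a real $k$-dimensional subspace $E\subset\Sigma_n\cap C_0^\infty$, and a radial $\zeta\in C_0^\infty$ that equals $1$ on a ball containing the supports of all elements of $E$. The field $b=\frac12\nabla\times(\zeta\,e_3\times x)$ lies in $Y$ and equals $e_3$ on that ball. Put $t=g_0\beta/(2M(b))$. For $u\in E\cap\mathcal N$ and $0<s\le(t^2M(b))^{-1}$ we have
\begin{align*}
\mathscr F^\eps\bigl(s^{3/2}u(s\,\cdot),st\,b(s\,\cdot)\bigr)&=s^2T(u,tb)-\beta ts+\frac{t^2sM(b)}{g_0}+\frac\eps{s^2}\int|x|^2\rho\\
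&\le C_ks^2-\frac{\beta ts}2+\frac{C_k\eps}{s^2}.
\end{align*}
The dilated copy of $E\cap\mathcal N$ has genus $k$. The claim follows by choosing first $s$ and then $\eps$ small.

(ii) Let $u\in\mathcal N$ satisfy $\Phi^\eps(u)\le-\delta$. By Proposition \ref{coercive} we have $\|u\|_{H^1}+\|\nabla a(u)\|_2\le C$, and so $\delta\le W\le C\|u\|_3$.

Tile $\R^3$ by cubes $\mathcal C_1,\mathcal C_2,\dots$ of side $s$. Let $u_r\in\mathbb C^2$ be the mean of $u$ over $\mathcal C_r$, and let $\tilde u$ be the function that equals $u_r$ on $\mathcal C_r$. Poincar\'e's inequality gives $\|u-\tilde u\|_2\le Cs$, while $\|u-\tilde u\|_6\le2\|u\|_6\le C$. Hence $\|u-\tilde u\|_3\le Cs^{1/2}$. We fix $s$, depending on $\delta$ but not on $u$ or $\eps$, so small that $\|\tilde u\|_3\ge\frac12\|u\|_3$.

Since $\|\tilde u\|_2\le1$, we have $\|\tilde u\|_3^3\le\max_r|u_r|$. So there is a $\gamma>0$, again independent of $u$ and $\eps$, such that $|u_r|>\gamma$ for at least one $r$. On the other hand, this inequality holds for at most $N=\lceil s^{-3}\gamma^{-2}\rceil$ values of $r$. Now define
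\[
\Gamma(u)=\sum_{r=1}^\infty(|u_r|-\gamma)_+\;u_r\otimes\bigl(2^{-r},2^{-2r},\dots,2^{-Nr}\bigr)\in\mathbb C^2\otimes\R^N\cong\R^{4N}.
\]
The series converges uniformly on $\mathcal N$ because $|u_r|\le s^{-3/2}$, so $\Gamma$ is continuous and odd. Any $N$ of the vectors $(2^{-r},\dots,2^{-Nr})$ are linearly independent, by the Vandermonde determinant. Hence $\Gamma$ has no zero on $\{\Phi^\eps\le-\delta\}$. This set thus contains no compact symmetric set of genus larger than $4N$, and so $I_{4N+1}^\eps\ge-\delta$.
\end{proof}

\chapter{Existence of Travelling Waves}\label{existence}
As $\eps\to0$, the solutions from Lemma \ref{critical} might split into lumps that drift apart along the axis. For minimizers such splitting is excluded in \cite{PS} by strict subadditivity, but no such inequality is at hand for higher critical points. We use the equations instead. The scheme of solving compact approximate problems and then excluding escaping lumps by a local Pohozaev identity was used by Cerami, Devillanova and Solimini \cite{CDS} for scalar field equations. There the decisive force comes from a given external potential. Here it is the magnetic attraction between the lumps.

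\section{The Balance of Forces}

\begin{proposition}\label{tight}
For every $\Lambda\ge1$ there are $\kappa,C>0$ such that
\[
\int\mathrm e^{2\kappa|x|}\rho\le C
\]
for every solution with $(u,a)\in H^1_n\times Y$, $\eps>0$ and $1/\Lambda\le g\le\Lambda$ that satisfies \eqref{Lambda}.
\end{proposition}

\begin{proof}
By Lemma \ref{decay} it suffices to show that the sets $Z$ of all these solutions lie in one fixed ball. We use the representation $a=g\,G*J$ from Lemma \ref{kernel}.

\emph{Step 1: every point of $Z$ has mass nearby.} Let $y\in Z$ and $R\ge2$. The part of $J$ outside $\B(y,R)$ contributes at most $C\|J\|_1/R$ to $|a|+|\nabla a|$ on $\B(y,1)$. The part inside is handled by \eqref{HLS}. Since $|J|\le C|u|(|\D_au|+|u|)$, we get
\[
\eta\le C\|J\|_{L^{6/5}(\B(y,R))}+\frac CR\le C\|u\|_{L^3(\B(y,R))}+\frac CR\le C\|u\|_{L^2(\B(y,R))}^{1/2}+\frac CR .
\]
So there are $R,m_*>0$, the same for all our solutions, such that $\int_{\B(y,R)}\rho\ge m_*$ for all $y\in Z$. In particular, $Z$ contains at most $1/m_*$ points with mutual distances at least $2R$. As $Z$ is invariant under rotations about the $x_3$-axis, it lies within a uniformly bounded distance of this axis.

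\emph{Step 2: decomposition into lumps.} Suppose that $\sup_{y\in Z}|y|\to\infty$ along a sequence of solutions. We suppress the sequence index, and all limits below refer to this sequence.

Choose a maximal $2R$-separated subset of $Z$ and project it onto the axis. After passing to a subsequence, the number of points is constant, and each mutual distance either stays bounded or tends to infinity. Keep one point from each group of points at bounded distance. We obtain fixed numbers $N\ge1$ and $R'$, and points $y_r=z_re_3$ with $z_1<\dots<z_N$, such that
\[
z_{r+1}-z_r\to\infty,\qquad Z\subset\bigcup_{r=1}^N\B(y_r,R'),\qquad\int_{\B(y_r,R')}\rho\ge m_* .
\]
Along a further subsequence, $z_N\to+\infty$ or $z_1\to-\infty$. Assume first that $z_N\to+\infty$.

Take a smooth partition of unity $\chi_1,\dots,\chi_N$, depending only on $x_3$, with $0\le\chi_r\le1$ and $|\chi_r'|\le C$, such that the transition from $\chi_r$ to $\chi_{r+1}$ takes place in the slab $|x_3-\frac12(z_r+z_{r+1})|\le1$. If $N=1$, then $\chi_1=1$. On the support of $\chi_r$ we have $\dist(x,Z)\ge|x-y_r|-R'-2$. With $J^{(r)}=\chi_rJ$, the estimate \eqref{agmon} therefore gives
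\begin{align}\label{lump}
\bigl\|\mathrm e^{2\kappa|x-y_r|}J^{(r)}\bigr\|_{3/2}+\int_{\operatorname{supp}\chi_r}\mathrm e^{2\kappa|x-y_r|}\bigl(\rho+|q|+|\Theta|\bigr)\le C .
\end{align}
The masses $m_r=\int\chi_r\rho$ eventually lie in $[m_*,1]$. From $\dv q=0$ we get $\int\chi_rq=-\int(x-y_r)\chi_r'q_3$. This tends to $0$ by \eqref{lump}, since the support of $\chi_r'$ recedes from $y_r$. Hence
\begin{align}\label{totalcurrent}
\int J^{(r)}=\beta m_re_3+o(1).
\end{align}

\emph{Step 3: the force on the outermost lump.} By \eqref{HLS} we have $\partial_3a\in L^3$, so $J\cdot\partial_3a$ is integrable. So are $\Theta$ and $x_3\rho$. We may thus test \eqref{momentum}, with $l=3$, against $\chi_N$. This gives
\begin{align}\label{balance}
g\sum_{r=1}^N\mathcal I_r-2\eps\int x_3\chi_N\rho=-\int\chi_N'\Theta_{33},\qquad\mathcal I_r=\int J^{(N)}\cdot\bigl(\partial_3G*J^{(r)}\bigr).
\end{align}
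The double integrals $\mathcal I_r$ converge absolutely by the Hardy-Littlewood-Sobolev inequality. Since $\partial_3G$ is an odd function with values in the symmetric matrices, the self-force $\mathcal I_N$ vanishes. By \eqref{lump} we have $\int x_3\chi_N\rho=m_Nz_N+O(1)$, which is eventually positive. For $N=1$ this already contradicts \eqref{balance}, because $\eps>0$.

Let $N\ge2$, and put $d_r=z_N-z_r$ for $r<N$. Then
\[
\mathcal I_r=\iint J^{(N)}(y_N+x)\cdot\partial_3G(d_re_3+x-x')\,J^{(r)}(y_r+x')\dd x\dd x' .
\]
By \eqref{lump} and \eqref{HLS}, the region where $|x|>d_r/4$ or $|x'|>d_r/4$ contributes $O(\mathrm e^{-\kappa d_r/2})$. In the remaining region, homogeneity gives
\[
\partial_3G(d_re_3+x-x')=d_r^{-2}\partial_3G(e_3)+O\bigl(d_r^{-3}(|x|+|x'|)\bigr).
\]
Using \eqref{lump}, \eqref{totalcurrent} and $\partial_3G_{33}(e_3)=-\frac1{4\pi}$, we obtain
\[
\mathcal I_r=-\frac{\beta^2m_Nm_r+o(1)}{4\pi d_r^2}.
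\]
So every other lump pulls in the same direction as the trap. The left hand side of \eqref{balance} is eventually at most $-\beta^2m_*^2/(8\pi\Lambda d_{N-1}^2)$. The right hand side is $O(\mathrm e^{-\kappa d_{N-1}})$ by \eqref{lump}. As $d_{N-1}\to\infty$, this is a contradiction.

If instead $z_1\to-\infty$, we test against $\chi_1$. Then $\int x_3\chi_1\rho$ is eventually negative, and $\partial_3G(e_3)$ is replaced by $\partial_3G(-e_3)=-\partial_3G(e_3)$. Both forces change sign, and the same contradiction results.
\end{proof}

\section{Removing the Trap and the Penalty}

\begin{proposition}\label{smallsolutions}
There are $\delta_0,C>0$ such that for every $\delta\in(0,\delta_0)$ there is a solution with $\eps=0$, $g=g_0$, $(u,a)\in H^1_n\times Y$ and $T+M\le C\delta$.
\end{proposition}

\begin{proof}
We work in situation (A). By Lemma \ref{levels} there is a $k$ such that $-\delta\le I_k^\eps\le-\delta_k$ for all small $\eps>0$. Let $(u_\eps,a_\eps,\mu_\eps)$ be the solutions at these levels given by Lemma \ref{critical}. They have the couplings $g_\eps=g_0/h'(M)\le g_0$.

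By Proposition \ref{coercive} they are bounded in $H^1\times D^1$, so $g_\eps$ is bounded away from $0$. By \eqref{id1}, the multipliers $\mu_\eps=h(M)/g_0-I_k^\eps$ are bounded and at least $\delta_k$. Proposition \ref{tight} therefore applies. It shows that $u_\eps$ is bounded in $\Sigma_n$, and so $U\to0$ as $\eps\to0$.

We now show that the penalty is inactive. By \eqref{id3} and the convexity inequality $h(M)\le Mh'(M)$,
\[
-\delta\le I_k^\eps=-T+3U-\frac{Mh'(M)-h(M)}{g_0}\le-T+3U .
\]
Thus $T\le2\delta$ for small $\eps$. Since $|\int q\cdot a|\le\sqrt{2T}\,\|au\|_2$, the relations \eqref{id2} and \eqref{basic} give
\[
\frac M{g_0}\le\frac M{g_\eps}\le2T+C\bigl(T^{3/4}M^{1/2}+T^{1/2}M\bigr)\le C_1\bigl(\delta+\delta^{1/2}M\bigr),
\]
where $C_1$ depends only on $\beta$. Choose $\delta_0\le1$ with $2g_0C_1\delta_0^{1/2}\le1$. Then $M\le2g_0C_1\delta<1$, and hence $g_\eps=g_0$.

Finally, along a sequence $\eps\to0$ we have $\mu_\eps\to\mu$, $a_\eps\rightharpoonup a$ in $Y$ and $u_\eps\rightharpoonup u$ in $\Sigma_n$. Then $u_\eps\to u$ in $L^2\cap L^3$, so $\|u\|_2=1$. By \eqref{product} we have $a_\eps u_\eps\to au$ and $\D_{a_\eps}u_\eps\rightharpoonup\D_au$ in $L^2$, and $\D_{a_\eps}\phi\to\D_a\phi$ in $L^2$ for every test function $\phi$. It follows that the currents converge weakly in $L^{6/5}$, a space on which $P$ is bounded. We can thus pass to the limit in \eqref{Sch} and \eqref{Max}. The bounds on $T$ and $M$ persist by weak lower semicontinuity.
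\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizers}]
We work in situation (B) with $k=1$. Lemma \ref{critical} gives minimizers $(u_\eps,a_\eps)$ of $\mathscr F^\eps$ on $\mathcal N\times Y$, and they are solutions with $g=g_0$. By Lemma \ref{levels}(i) their levels are at most $-\delta_1$ for small $\eps$. As in the preceding proof, Propositions \ref{coercive} and \ref{tight} apply, and along a sequence $\eps\to0$ the minimizers converge to a solution $(u,a,\mu)$ with $\eps=0$. In this limit $W$ converges, while $T$ and $M$ are lower semicontinuous. For every $(u',a')\in\mathcal N\times Y$ we get
\[
\mathscr F^0(u,a)\le\liminf\mathscr F^\eps(u_\eps,a_\eps)\le\lim\mathscr F^\eps(u',a')=\mathscr F^0(u',a').
\]
Since $\Sigma_n$ is dense in $H^1_n$, the pair $(u,a)$ is the required minimizer.
\end{proof}

\chapter{Behavior of the Energy at Fixed Velocity}\label{energysection}
In \cite{PS} the minimizers are shown to have energy $\frac{m\bm v^2}2\lambda+O(|\bm v|^3)$ as $\bm v\to\bm0$. The bare kinetic energy in fact has an exact meaning at every admissible speed.

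\begin{theorem}\label{energy}
Let $j\in\{\mathrm S,\mathrm P\}$, $\lambda>0$ and $0<|\bm v|<c$. Every travelling wave with velocity $\bm v$ and $\|\psi\|_{L^2}^2=\lambda$ satisfies
\[
E_j(\bm v,\psi,\bm A)>\frac{m\bm v^2}2\lambda .
\]
For each $n\in\mathbb Z+\frac12$ there is a sequence of such waves with angular momentum $n$ whose energies decrease strictly to $\frac{m\bm v^2}2\lambda$.
\end{theorem}

\begin{proof}
Since $\int q_3=0$ by Lemma \ref{identities}, we have $\|(\D_a+\beta\tau_3)u\|_2^2=2T+\beta^2$. Undoing the rescaling gives
\[
E_j(\bm v,\psi,\bm A)-\frac{m\bm v^2}2\lambda=\lambda mc^2\Bigl(T+\frac\lambda{2g_0}\bigl(\|\nabla a\|_2^2+\beta^2\|\partial_3a\|_2^2\bigr)\Bigr).
\]
The right hand side could vanish only if $a=0$ and $\nabla u=0$, so it is positive. For the solutions from Proposition \ref{smallsolutions} it is $O(\delta)$. Letting $\delta\to0$ and selecting a subsequence proves the second assertion.
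\end{proof}

Theorem \ref{energy} and Proposition \ref{none} together prove Theorem \ref{main}.

\appendix
\chapter{The Field of a Moving Current}
We collect the facts about equation \eqref{Max} that were used in Proposition \ref{tight}.

\begin{lemma}\label{kernel}
Let $0<\beta<1$. There is an even function $G$ with values in the real symmetric $3\times3$ matrices, smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-1$, with the following properties. For $f\in L^{6/5}$, the only solution $a\in D^1$ of $L_\beta a=Pf$ is $a=G*f$, and $\nabla a=\nabla G*f$. Moreover,
\begin{align}\label{HLS}
\|G*f\|_6+\|\nabla G*f\|_2\le C\|f\|_{6/5},\qquad\|\nabla G*f\|_3\le C\|f\|_{3/2},
\end{align}
and $\partial_3G_{33}(e_3)=-\frac1{4\pi}$.
\end{lemma}

\begin{proof}
Let $G$ be the inverse Fourier transform of
\[
\hat G_{kl}(\xi)=\frac{\delta_{kl}-\xi_k\xi_l/|\xi|^2}{|\xi|^2-\beta^2\xi_3^2}.
\]
This symbol is real, even, symmetric, homogeneous of degree $-2$ and smooth away from the origin. Hence $G$ is homogeneous of degree $-1$ and smooth away from the origin \cite[Section 7.1]{Ho}. By homogeneity, neither $G$ nor $\nabla G$ has a part supported at the origin. So they are functions, with $|G|\le C|x|^{-1}$ and $|\nabla G|\le C|x|^{-2}$, and \eqref{HLS} is the Hardy-Littlewood-Sobolev inequality.

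The identities $L_\beta(G*f)=Pf$ and $\nabla(G*f)=\nabla G*f$ hold for test functions, and they extend to $L^{6/5}$ by density. The solution is unique because $L_\beta a=0$ implies $M(a)=0$ for $a\in D^1$.

Finally, we have
\[
\beta^2\hat G_{33}(\xi)=\frac1{|\xi|^2}-\frac{1-\beta^2}{|\xi|^2-\beta^2\xi_3^2},
\]
and therefore
\[
4\pi\beta^2G_{33}(x)=\frac1{|x|}-\frac{1-\beta^2}{\sqrt{x_3^2+(1-\beta^2)|x_\perp|^2}} .
\]
Thus $G_{33}(ze_3)=\frac1{4\pi|z|}$, and the last assertion follows.
\end{proof}

\renewcommand{\bibname}{References}
\end{document}
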